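\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline{\partial}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Scale-invariant breakdown criteria with surface tension]{Scale-invariant Beale--Kato--Majda breakdown criteria for the free-boundary Euler equations with surface tension}
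\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Luo and Zhou extended the Beale--Kato--Majda criterion to the three-dimensional free-boundary Euler equations with surface tension, at the price of uniform bounds on the shape, the velocity and the acceleration of the surface.

We prove two criteria in which the norms are scale-invariant. Suppose that the surface stays away from self-contact and that the vorticity lies in $L^1_tL^\infty_x$. First, the solution continues if the tangential gradient of the velocity on the surface lies in $L^1_tL^\infty_x$. Nothing is assumed about the curvature. Second, it continues if the normals remain equicontinuous and the mean curvature lies in $L^1_tC^{1/2}_x$. Nothing is assumed about the velocity of the surface. The fluid may be a drop of any topology or a periodic layer. Rayleigh's collapsing cavity shows that the time exponent in the first criterion is optimal, and that equicontinuity cannot be omitted from the second.

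\medskip
\noindent\textbf{Keywords.} Breakdown criterion, Euler equations, surface tension, free boundary.

\noindent\textbf{2020 Mathematics Subject Classification.} 35Q35, 35R35, 35B44, 76B03, 76B45.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study an ideal incompressible fluid that fills a moving domain $\Om_t$, with a free surface $\Ga_t$ and possibly a flat bottom $\Sigma$. With $D_t=\p_t+u\cdot\nabla$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{euler}
\begin{cases}
D_tu+\nabla p=0,\quad \nabla\cdot u=0 &\text{in }\Om_t,\\
p=\sigma\kappa,\quad \Ga_t\text{ moves with the fluid} &\text{on }\Ga_t,\\
u_3=0&\text{on }\Sigma.
\end{cases}
\end{equation}
Here $n$ is the outward unit normal, $\bn$ is the tangential gradient, $\II=\bn n$ is the second fundamental form, and $\kappa=\bn\cdot n$ is the mean curvature. The vorticity is $\omega=\nabla\times u$. The coefficient $\sigma$ is positive, and we rescale time so that $\sigma=1$. The volume and the energy $\frac12\int_{\Om_t}|u|^2+|\Ga_t|$ are conserved.

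\subsection{The Geometry of the Fluid Domain}
The domain $\Om_t$ is bounded and connected, and $\Ga_t$ is a compact embedded surface. We treat two settings together.
\begin{itemize}
\item[(D)] \emph{A drop:} $\Om_t\subset\R^3$, $\p\Om_t=\Ga_t$ and $\Sigma=\emptyset$.
\item[(L)] \emph{A layer:} $\Om_t\subset\T^2\times(-b,\infty)$, and $\p\Om_t$ is the disjoint union of $\Ga_t$ and $\Sigma=\T^2\times\{-b\}$.
\end{itemize}
The surface need not be connected, and it need not be a graph. Its distance from self-contact and from the bottom is measured by
\[
\mu(t)=\min\Big\{\inf_{x\ne y\in\Ga_t}\frac{|x-y|}{\min\{1,\dist_{\Ga_t}(x,y)\}},\ \dist(\Ga_t,\Sigma)\Big\},
\]
where $\dist_{\Ga_t}$ is the intrinsic distance. We call the normals \emph{equicontinuous} if there is a function $m$ with $m(0+)=0$ such that $|n(t,x)-n(t,y)|\le m(|x-y|)$ for all $t$ and all $x,y\in\Ga_t$. A uniform $C^{1,\gamma}$ bound with any $\gamma>0$ is sufficient for this.

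\subsection{Main Results}
As in \cite{LZ}, a solution on $[0,T^*)$ is a pair $(u,\Ga_t)$ that is continuous in time with values in $H^s\times H^{s+1}$ for some $s>\frac92$. We say that it \emph{breaks down} at $T^*<\infty$ if
\begin{equation}\label{break}
\limsup_{t\nearrow T^*}\Big(\|u\|_{H^3(\Om_t)}+\|\II\|_{H^2(\Ga_t)}+\frac1{\mu(t)}\Big)=\infty .
\end{equation}
If \eqref{break} fails, the local theory continues the solution past $T^*$ in $H^3\times H^4$. See \cite[Theorem B]{SZ2} for drops, and \cite[Section 1.2]{LZ} for layers below a graph of bounded slope. Our proofs do not use the local theory.

\begin{theorem}\label{thm1}
If a solution of \eqref{euler} breaks down at $T^*<\infty$, then at least one of the following holds:
\begin{itemize}
\item[a.] $\displaystyle\int_0^{T^*}\|\bn u\|_{L^\infty(\Ga_t)}\,dt=\infty$;
\item[b.] $\displaystyle\int_0^{T^*}\|\omega\|_{L^\infty(\Om_t)}\,dt=\infty$;
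\item[c.] $\displaystyle\liminf_{t\nearrow T^*}\mu(t)=0$.
\end{itemize}
\end{theorem}

In particular, $\int_0^{T^*}\|\nabla u\|_{L^\infty}dt<\infty$ excludes every singularity other than contact. In the second criterion the velocity enters only through the vorticity.

\begin{theorem}\label{thm2}
If a solution of \eqref{euler} breaks down at $T^*<\infty$, then at least one of the following holds:
\begin{itemize}
\item[a$'$.] $\displaystyle\int_0^{T^*}\|\kappa\|_{C^{1/2}(\Ga_t)}\,dt=\infty$;
\item[b.] $\displaystyle\int_0^{T^*}\|\omega\|_{L^\infty(\Om_t)}\,dt=\infty$;
\item[c$'$.] $\displaystyle\liminf_{t\nearrow T^*}\mu(t)=0$, or the normals are not equicontinuous on $[0,T^*)$.
\end{itemize}
\end{theorem}

In the setting of \cite{LZ} these results read as follows.

\begin{corollary}\label{cor}
Let $\Ga_t=\{x_3=\psi(t,x')\}$, $x'\in\T^2$, and put $v(t,x')=u(t,x',\psi(t,x'))$. Suppose that on $[0,T^*)$, $T^*<\infty$, the slope $|\nabla\psi|$ is bounded, $\inf(\psi+b)>0$, and $\int_0^{T^*}\|\omega\|_{L^\infty}dt<\infty$. Then $(u,\psi)$ is bounded in $H^3\times H^4$ under either of the following conditions:
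\begin{itemize}
\item[i.] $\int_0^{T^*}\|\nabla v\|_{L^\infty(\T^2)}\,dt<\infty$;
\item[ii.] the functions $\nabla\psi(t,\cdot)$ are equicontinuous and $\int_0^{T^*}\|\psi\|_{C^{5/2}(\T^2)}\,dt<\infty$.
\end{itemize}
\end{corollary}

Indeed, the hypotheses bound $\mu$ from below. Moreover $|\bn u|\lesssim|\nabla v|$, and $\|\kappa\|_{C^{1/2}}\lesssim\|\psi\|_{C^{5/2}}$ when the slope is bounded.

\begin{remark}
The main theorem of \cite{LZ} requires, besides the vorticity condition and the conditions on slope and depth, that
\begin{equation}\label{LZK}
\|\psi\|_{C^3}+\|\psi_t\|_{C^3}+\|\psi_{tt}\|_{H^{3/2}}+\|\bar v\|_{L^\infty}+\int_0^t\|\nabla\bar v\|_{L^\infty}\,d\tau
\end{equation}
stay bounded, where $\bar v=(v_1,v_2)$. By (ii), the first term alone is sufficient, even with $C^3$ lowered to $C^{5/2}$.
\end{remark}

\begin{remark}
The equations are invariant under $u\mapsto\lambda^{1/2}u(\lambda^{3/2}t,\lambda x)$. So are the integrals in (a) and (b), and the integral of the H\"older seminorm in (a$'$). If the surface does not move, then (a$'$) and (c$'$) cannot occur, and Theorem \ref{thm2} takes the form of the criteria of Beale--Kato--Majda \cite{BKM} and Ferrari \cite{Fe}. For irrotational flows, and for two-dimensional flows in a layer, (b) cannot occur. In these cases the shape of the surface alone detects breakdown.
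\end{remark}

\subsection{History and Background}
Local well-posedness of \eqref{euler} was established by Coutand--Shkoller \cite{CS} and Shatah--Zeng \cite{SZ1,SZ2}. For $\sigma=0$, breakdown criteria were obtained in \cite{WZZZ,Gi}. Ifrim--Pineau--Tataru--Taylor \cite{IPTT} then found one whose time-integrated norms, $u\in L^1_tW^{1,\infty}$ and $\Ga_t\in L^1_tC^{3/2}$, are scale-invariant.

For $\sigma>0$ and irrotational flows below a graph, de Poyferr\'e--Nguyen \cite{dPN} require $\psi\in L^\infty_tC^{2+\epsilon}\cap L^1_tC^{5/2+\epsilon}$ together with $v\in L^\infty_tB^0_{\infty,1}\cap L^1_tC^1_*$. With vorticity, Julin--La Manna \cite{JL} require a uniform bound on
\[
\|\Ga_t\|_{C^{1,\gamma}}+\|\nabla u\|_{L^\infty(\Om_t)}+\|u\cdot n\|_{H^2(\Ga_t)} .
\]
Luo--Zhou \cite{LZ} reached the vorticity condition under \eqref{LZK}. The closest result to ours is that of Hao--Luo--Yang \cite{HLY}, which is stated for $H^3\times H^4$ solutions in setting (D). They show that, in the absence of self-intersection, the solution continues if
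\begin{equation}\label{HLYc}
\sup_{t<T^*}\Big(\|\kappa\|_{H^{3/2}}+\|\Ga_t\|_{H^{2+\epsilon}}+\|u\cdot n\|_{H^{5/2}}\Big)+\int_0^{T^*}\|\nabla u\|_{L^\infty(\Om_t)}\,dt<\infty .
\end{equation}
For simply connected domains they replace $\nabla u$ by $\omega$. Luo--Yang \cite{LY1} lower the norms of the curvature and the normal velocity, but need an interior bound that is uniform in time.

\subsection{What is New?}
Each of the above criteria for $\sigma>0$ controls both the shape and the velocity of the surface, in norms above the scaling. We show that either control is enough, at the scaling. Theorem \ref{thm1} deletes the whole supremum in \eqref{HLYc}. Theorem \ref{thm2} deletes the normal velocity, replaces $L^\infty_tH^{3/2}$ by the larger space $L^1_tC^{1/2}$, and replaces $H^{2+\epsilon}$ by an arbitrary modulus of continuity of $n$. Neither theorem needs simple connectedness. Section \ref{sec-sharp} describes what is sharp and what remains open.

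Several tools are borrowed. Energies built from material derivatives, each counted as $\frac32$ spatial derivatives, appear in \cite{SZ1,JL,HLY}. Section \ref{sec-I2} follows the pattern of Dahlberg's bilinear estimate \cite{Da}, and Lemma \ref{lem-log} adapts the logarithmic inequality of \cite{BKM}. Section \ref{sec-thm2} uses one-sided local means \cite{Ry}, time norms taken one scale at a time \cite{CL}, and a local formula for the pressure in the spirit of \cite{Co}. Its basic mechanism is the Landau--Kolmogorov inequality.

\subsection{Organization}
Section \ref{sec-aux} contains the estimates at a fixed time and an outline of the argument. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-thm1} and \ref{sec-thm2}. Section \ref{sec-sharp} concerns sharpness. The appendices record some standard identities and a div-curl estimate.

\subsection{A List of Notations}
\begin{itemize}
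\item We often omit $t$. A dot denotes $D_t$, so that $\dot u=-\nabla p$. Repeated indices are summed.
\item $\|\cdot\|_\nu$ is the norm of $L^\nu(\Om)$, $d(x)=\dist(x,\Ga)$, and $\lr z=(1+|z|^2)^{1/2}$.
\item $\TP_j=\p_j-n_j\,n\cdot\nabla$ and $\overline\Delta=\TP_j\TP_j$. They act on Cartesian components.
\item $\La=1+\|\nabla u\|_\infty$, $\ G=\nabla^2p=-\nabla\dot u$, $\ K=\p_iu_j\p_ju_i=-\Delta p$, and $\Theta=|G|+|\nabla u|^2$.
\end{itemize}

\section{Some Auxiliary Results and an Overview of the Strategy}\label{sec-aux}

\subsection{Charts}
In this section we assume that
\begin{equation}\label{H}
\mu(t)\ge\mu_0>0,\qquad |n(t,x)-n(t,y)|\le m(|x-y|)\quad (x,y\in\Ga_t).
\end{equation}
We may take $m$ concave and increasing, with $m(0+)=0$ and $m(r)\ge r$. We fix a small absolute constant $\delta>0$. In expressions $C\delta$ the constant $C$ is absolute. Other constants may depend on $\mu_0$, $m$, the volume and the conserved energy.

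By \eqref{H} there is $r_*\gtrsim1$ with the following property. Center orthonormal coordinates at any $x_0\in\Ga$, with $e_3=n(x_0)$. Then the cylinder $\{|x'|,|x_3|<4r_*\}$ misses $\Sigma$ and meets $\Om$ in $\{x_3<\eta(x')\}$, where $|\nabla\eta|\le\delta$. We call this a \emph{chart}. Since the area is bounded, boundedly many cylinders of size $r_*$ cover $\Ga$. Thus $\Om$ is a uniformly Lipschitz domain of bounded diameter. The Sobolev, Poincar\'e, trace and Gagliardo--Nirenberg inequalities and Stein's extension theorem \cite{St} hold with uniform constants. So does Hardy's inequality
\[
\|f/d\|_\nu\lesssim\|\nabla f\|_\nu\qquad(f|_\Ga=0,\ 1<\nu<\infty).
\]

In setting (L), let $\Om^\sharp$ be the double of $\Om$ across $\Sigma$, with $u_1,u_2,p$ extended evenly and $u_3$ oddly. Since $u_3=\p_3p=0$ on $\Sigma$, this gives a Lipschitz solution of the Euler equations in $\Om^\sharp$, with the same $\|\omega\|_\infty$. In setting (D), put $\Om^\sharp=\Om$.

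\subsection{Weights}
Define a low and a high quantity by
\begin{align*}
L&=1+\int_\Om\Big(d^{7/2}|\nabla u|^7+|\nabla u|^{14/3}\Big)+\int_\Ga|\II|^6,\\
M&=L+\|u\|_{H^3}^2+\|\ddot u\|_2^2+\int_\Ga\Big(|G|^2+|\bn^2\II|^2\Big).
\end{align*}
We write $o(M)$ for any number bounded by $CL^\vartheta M^{1-\vartheta}$ with a fixed $\vartheta>0$. For a function $f$ on $\Om$ and $0<\alpha\le7$, we write
\[
f=O_\alpha\ \text{ if }\int_\Om|f|^{7/\alpha}\lesssim M,\qquad f=o_\alpha\ \text{ if }\int_\Om|f|^{7/\alpha}=o(M).
\]
For functions on $\Ga$ we use the same notation with $7$ replaced by $6$. The weight $\alpha$ reflects the scaling: a spatial derivative counts $1$, $D_t$ counts $\frac32$, and $d$ counts $-1$. We use three rules.
\begin{itemize}
\item[(W1)] $O_\alpha O_{\alpha'}=O_{\alpha+\alpha'}$ and $o_\alpha O_{\alpha'}=o_{\alpha+\alpha'}$, by H\"older's inequality.
\item[(W2)] If $f=O_\alpha$, then $f=o_{\alpha'}$ for $\alpha'>\alpha$, because $L\ge1$.
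\item[(W3)] Let $\alpha<6$ and $\nabla f=O_{\alpha+1}$ in $\Om$. If $f=O_\alpha$ or $o_\alpha$ in $\Om$, then the same holds on $\Ga$. Indeed, $\int_\Ga|f|^{6/\alpha}\lesssim\int_\Om|f|^{6/\alpha-1}(|\nabla f|+|f|)$.
\end{itemize}
The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|\nabla^2u\|_{14/5}^2\lesssim\|\nabla u\|_{14/3}\|u\|_{H^3},\qquad \|\nabla^2u\|_4^2\lesssim\La\|u\|_{H^3}.
\end{equation}
An integration by parts gives $\|\bn\II\|_{L^3(\Ga)}^2\lesssim\|\II\|_{L^6(\Ga)}\|\bn^2\II\|_{L^2(\Ga)}$. Using also the bound on $\|u\|_2$, we obtain
\begin{equation}\label{table}
\begin{aligned}
&\text{in }\Om:&& d^{1/2}\nabla u=o_1,\quad u,\nabla u=o_{3/2},\quad\nabla^2u=o_{5/2},\quad\nabla^3u,\ddot u=O_{7/2};\\
&\text{on }\Ga:&& \II=o_1,\quad\nabla u=o_{3/2},\quad\bn\II=o_2,\quad\bn^2\II,G=O_3 .
\end{aligned}
\end{equation}

\subsection{A Defining Function}
\begin{lemma}\label{lem-rho}
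On a collar $\{d<r_0\}$ with $r_0\gtrsim1$ there is a function $\rho_0$ such that $d/2\le\rho_0\le2d$ and
\[
|\nabla\rho_0(x)+n(\bar x)|+d\,|\nabla^2\rho_0(x)|\le C\delta,\qquad\nabla^2\rho_0=o_1,\quad\nabla^3\rho_0=o_2,\quad\nabla^4\rho_0=O_3 .
\]
Here $\bar x\in\Ga$ is a nearest point to $x$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a mollifier supported in the unit disc. In a chart, put
\[
\Phi(y)=\Big(y',\ y_3+\int\eta(y'+y_3\zeta)\varphi(\zeta)\,d\zeta\Big),\qquad|y'|<3r_*,\quad-r_*<y_3\le0 .
\]
With $\mathcal M$ the maximal function, we have
\[
|\nabla\Phi-I|\le C\delta,\qquad|\nabla^{j+1}\Phi|\le C\min\big\{\delta|y_3|^{-j},\ \mathcal M(\nabla^{j+1}\eta)(y')\big\},\quad j=1,2,3 .
\]
Since $\int_0^\infty\min\{\lambda^{-j},A\}^{7/j}d\lambda=CA^{6/j}$, the maximal theorem yields
$\int|\nabla^{j+1}\Phi|^{7/j}dy\lesssim\int|\nabla^{j+1}\eta|^{6/j}dy'$. Pointwise,
\[
|\nabla^2\eta|\lesssim|\II|,\qquad|\nabla^3\eta|\lesssim|\bn\II|+|\II|^2,\qquad|\nabla^4\eta|\lesssim|\bn^2\II|+|\II||\bn\II|+|\II|^3 .
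\]
Hence
\begin{equation}\label{Phi}
\nabla^2\Phi=o_1,\qquad\nabla^3\Phi=o_2,\qquad\nabla^4\Phi=O_3,
\end{equation}
and the same holds for $\Phi^{-1}$. The function $-y_3\circ\Phi^{-1}$ therefore has the required properties in the chart. Glue these functions with a partition of unity. The derivatives of the partition contribute $O(d)$ to $\nabla\rho_0$ and to $d\,\nabla^2\rho_0$, which is at most $\delta$ on a thin enough collar.
\end{proof}

Choose cut-offs $0\le\zeta_0,\zeta_1\le1$, equal to $1$ near $0$ and supported in $[0,r_0/4]$, with $\zeta_0=1$ near the support of $\zeta_1$. Define on all of $\Om$
\[
\rho=\zeta_0(\rho_0)\rho_0,\qquad N=-\zeta_1(\rho_0)\frac{\nabla\rho_0}{|\nabla\rho_0|},\qquad\TT_j=|N|^2\p_j-N_j\,N\cdot\nabla .
\]
These vanish near $\Sigma$. On $\Ga$ we have $N=n$ and $\TT_j=\TP_j$. Moreover
\[
\TT_j\rho=0,\qquad\nabla^2\rho,\nabla N=o_1,\qquad\nabla^2N=o_2,\qquad\nabla^3N=O_3 .
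\]

\subsection{Elliptic Estimates}
\begin{lemma}\label{lem-ell}
Let $f$ be a sufficiently regular function with $f=0$ on $\Ga$ and $\p_3f=0$ on $\Sigma$.
\begin{itemize}
\item[i.] If $-\Delta f=F_0+\nabla\cdot F_1$, with $F_1=0$ near $\Sigma$, and $\nu\in\{\frac72,\frac75\}$, then
\[
\|f/d\|_\nu+\|\nabla f\|_\nu\lesssim\|dF_0\|_\nu+\|F_1\|_\nu .
\]
\item[ii.] If $\alpha\in\{2,5\}$, $\nabla f=O_\alpha$ and $\Delta f=O_{\alpha+1}$, then $\nabla^2f=O_{\alpha+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
By even reflection we may work with the Dirichlet problem in $\Om^\sharp$.

(i) By Hardy's inequality it suffices to show that $\|\nabla f\|_\nu\lesssim\|\Delta f\|_{W^{-1,\nu}}$. Localize, and flatten by $\Phi$. The Laplacian becomes a divergence-form operator with coefficients within $C\delta$ of the identity. The half-space estimate gives $\|\nabla f\|_\nu\lesssim\|\Delta f\|_{W^{-1,\nu}}+\|f\|_\nu$. For $\nu=\frac72$ we have $\|f\|_\nu\lesssim\|\nabla f\|_2\lesssim\|\Delta f\|_{W^{-1,\nu}}$. The case $\nu=\frac75$ follows by duality.

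(ii) In the same coordinates, $\Delta$ equals the flat Laplacian plus $O(\delta)\nabla^2+O(|\nabla^2\Phi|)\nabla$. Apply the half-space $W^{2,\nu}$ estimate with $\nu=7/(\alpha+1)$, absorb the second-order error, and use \eqref{Phi}.
\end{proof}

By \eqref{A2}, the function
\begin{equation}\label{Z}
Z=-N\cdot\TT_j\TT_ju-2\,\TT_jN_k\,\TT_ju_k
\end{equation}
equals $\dot\kappa=\dot p$ on $\Ga$. It satisfies $|Z|\lesssim|\nabla^2u|+|\nabla N||\nabla u|$, $Z=o_{5/2}$ and $\nabla Z=O_{7/2}$. Differentiating $\dot u=-\nabla p$ gives
\begin{equation}\label{ddu}
\ddot u_i=-\p_i\dot p+\p_iu_k\,\p_kp .
\end{equation}

\begin{lemma}\label{lem-p}
In $\Om$ we have
\[
\nabla p=o_2,\quad d\,\Theta=o_2,\quad\Theta=O_3,\quad p\,\Theta=o_4,\quad\nabla\dot p=-\ddot u+o_{7/2},\quad\dot p\,\Theta=o_{11/2}.
\]
On $\Ga$ we have $\nabla p=o_2$ and $\dot p=o_{5/2}$.
\end{lemma}
\begin{proof}
The function $k=\TT_jN_j$ equals $\kappa$ on $\Ga$, and $k=o_1$, $\nabla k=o_2$, $\nabla^2k=O_3$. Also $|dK|\le|d^{1/2}\nabla u|^2=o_2$. Lemma \ref{lem-ell}(i) applied to $p-k$ gives $(p-k)/d=o_2$ and $\nabla p=o_2$. Part (ii) then gives $G=O_3$. The interior $W^{2,7/2}$ estimate on the Whitney balls of $\Om^\sharp$ gives $\|dG\|_{7/2}\lesssim\|dK\|_{7/2}+\|\nabla p\|_{7/2}$, so $d\,\Theta=o_2$.

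The claim on $\nabla\dot p$ follows from \eqref{ddu}. By Hardy's inequality, $(\dot p-Z)/d=O_{7/2}$. Now write
\[
p\,\Theta=k\,\Theta+\frac{p-k}{d}\,d\,\Theta,\qquad\dot p\,\Theta=Z\,\Theta+\frac{\dot p-Z}{d}\,d\,\Theta .
\]
The claims on $\Ga$ follow from (W3), applied to $\nabla p$ and $Z$.
\end{proof}

\subsection{An Overview of the Strategy}
The first step is an energy $E\simeq M$ with $dE/dt\lesssim\La E$, where the constant depends on the surface only through \eqref{H}. We differentiate the variational form of \eqref{euler} twice in time. All but two of the error terms then contain an explicit factor $\nabla u$, and the weights dispose of them. In the other two, the factor $\La$ is recovered from $\dot p$, which is essentially a derivative of $\nabla u$. No smallness is needed for coercivity, because we may add a large multiple of $L$ to the energy. The hypotheses of Theorem \ref{thm1} imply \eqref{H}, so that theorem follows.

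For Theorem \ref{thm2} we recover the velocity from the shape. A strain at scale $r$ persists until the pressure changes it. If it persists and the vorticity is small, it bends the surface. This bounds the time integral of the strain at each scale, and only $O(\log E)$ scales matter.

\section{Proof of Theorem \ref{thm1}}\label{sec-thm1}
The main step is the following estimate.

\begin{theorem}\label{thm-energy}
Assume \eqref{H} on $[0,T^*)$. There is a functional $E(t)\ge1$ such that
\[
E\simeq M,\qquad\frac{dE}{dt}\lesssim\big(1+\|\nabla u\|_{L^\infty(\Om_t)}\big)E .
\]
In particular $\|u\|_{H^3}^2+\|\II\|_{H^2(\Ga)}^2\lesssim E$.
\end{theorem}

\subsection{The Energy Identity}
Let $J_k[v_1,\dots,v_k]$ and $A_k[v_1,\dots,v_k]$ be the $k$-th differentials of $F\mapsto\det F$ and $F\mapsto|(\operatorname{cof}F)n|$ at $F=I$, in the directions $\nabla v_1,\dots,\nabla v_k$. They are the variations of the volume element of $\Om$ and of the area element of $\Ga$. They are symmetric and bounded by $C\prod_j|\nabla v_j|$. We have $J_4=0$ and
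\begin{align*}
J_1[v]&=\nabla\cdot v,& J_2[v,w]&=(\nabla\cdot v)(\nabla\cdot w)-\p_iv_j\p_jw_i,\\
A_1[v]&=\bn\cdot v,& A_2[v,v]&=\textstyle\sum_i(n\cdot\TP_iv)^2+(\bn\cdot v)^2-\TP_iv_j\TP_jv_i .
\end{align*}
The chain rule in Lagrangian coordinates gives
\begin{equation}\label{rule}
\ddt\int_\Om fJ_k[v_1,\dots,v_k]=\int_\Om\Big(\dot fJ_k[v_1,\dots,v_k]+fJ_{k+1}[u,v_1,\dots,v_k]+f\sum_jJ_k[\dots,\dot v_j,\dots]\Big),
\end{equation}
and the same formula holds on $\Ga$ with $A_k$. Differentiating $J_1[u]=0$ twice, we find
\begin{equation}\label{g}
g:=\nabla\cdot\ddot u=-3J_2[u,\dot u]-J_3[u,u,u],\qquad|g|\lesssim|\nabla u|\,\Theta .
\end{equation}

For every field $w$ tangent to $\Sigma$, the equations \eqref{euler} give
\[
\int_\Om\dot u\cdot w+\int_\Ga A_1[w]=\int_\Om p\,J_1[w].
\]
Differentiate this twice in time with $\dot w=0$. Then, at each fixed time, take $w=\ddot u$, which is tangent to $\Sigma$. We get
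\begin{multline}\label{twice}
\frac12\ddt\|\ddot u\|_2^2+\int_\Ga\big(A_2[\dot u,\ddot u]+A_3[u,u,\ddot u]\big)\\
=\int_\Om\big(\ddot p\,g+2\dot pJ_2[u,\ddot u]+pJ_2[\dot u,\ddot u]+pJ_3[u,u,\ddot u]\big).
\end{multline}
By \eqref{rule} and \eqref{g},
\begin{align*}
\int_\Ga A_2[\dot u,\ddot u]&=\frac12\ddt\int_\Ga A_2[\dot u,\dot u]-\frac12\int_\Ga A_3[u,\dot u,\dot u],\\
\int_\Ga A_3[u,u,\ddot u]&=\ddt\int_\Ga A_3[u,u,\dot u]-\int_\Ga\big(2A_3[u,\dot u,\dot u]+A_4[u,u,u,\dot u]\big),\\
\int_\Om\ddot p\,g&=\ddt\int_\Om\dot p\,g+\int_\Om\dot p\,\big(3J_2[\dot u,\dot u]+3J_2[u,\ddot u]+6J_3[u,u,\dot u]\big),\\
\int_\Om pJ_2[\dot u,\ddot u]&=\frac12\ddt\int_\Om pJ_2[\dot u,\dot u]-\frac12\int_\Om\big(\dot pJ_2[\dot u,\dot u]+pJ_3[u,\dot u,\dot u]\big),\\
\int_\Om pJ_3[u,u,\ddot u]&=\ddt\int_\Om pJ_3[u,u,\dot u]-\int_\Om\big(\dot pJ_3[u,u,\dot u]+2pJ_3[u,\dot u,\dot u]\big).
\end{align*}
Accordingly, define
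\[
E_2=\frac12\|\ddot u\|_2^2+\int_\Ga\Big(\frac12A_2[\dot u,\dot u]+A_3[u,u,\dot u]\Big)-\int_\Om\Big(\dot p\,g+\frac12pJ_2[\dot u,\dot u]+pJ_3[u,u,\dot u]\Big).
\]
Then \eqref{twice} becomes
\begin{equation}\label{identity}
\frac{dE_2}{dt}=I_0+5I_1+\frac52I_2,\qquad I_1=\int_\Om\dot p\,J_2[u,\ddot u],\qquad I_2=\int_\Om\dot p\,J_2[\dot u,\dot u],
\end{equation}
where
\[
I_0=\int_\Ga\Big(\frac52A_3[u,\dot u,\dot u]+A_4[u,u,u,\dot u]\Big)+\int_\Om\Big(5\dot pJ_3[u,u,\dot u]-\frac52pJ_3[u,\dot u,\dot u]\Big).
\]
By \eqref{table} and Lemma \ref{lem-p},
\begin{equation}\label{I0}
|I_0|\lesssim\La\int_\Ga\Theta^2+\La\int_\Om\big(|\dot p|\,\Theta\,|\nabla u|+|p|\,\Theta^2\big)\lesssim\La M .
\end{equation}

\subsection{Coercivity}
\begin{lemma}\label{lem-coer}
For a sufficiently large constant $C_0$, the functional $E=E_2+\|\omega\|_{H^2}^2+C_0L$ satisfies $E\ge1$ and $E\simeq M$.
\end{lemma}
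\begin{proof}
On $\Ga$, write $G_{nn}=n\cdot Gn$ and $G_{n\tau}=Gn-G_{nn}n$.

\emph{Step 1: the principal part.} The first term of $A_2[\dot u,\dot u]$ is $|G_{n\tau}|^2$. Integrating by parts with \eqref{A3}, we bound the integral of the other two terms by $C\int_\Ga|\II||\nabla p||G|=o(M)$. The remaining terms of $E_2$ are bounded by
\[
C\int_\Ga|\nabla u|^2|G|+C\int_\Om\big(|\dot p|\,\Theta\,|\nabla u|+|p|\,\Theta^2\big)=o(M).
\]
Therefore
\begin{equation}\label{c1}
E_2=\frac12\|\ddot u\|_2^2+\frac12\int_\Ga|G_{n\tau}|^2+o(M).
\end{equation}

\emph{Step 2: the Hessian of the pressure.} We use the Rellich-type identity
\[
\p_j\big(G_{jk}G_{hl}+G_{jl}G_{hk}-\delta_{jh}G_{ik}G_{il}\big)=-G_{hl}\,\p_kK-G_{hk}\,\p_lK .
\]
Multiply it by $N_hN_kN_l$ and, separately, by $N_h\delta_{kl}$, and integrate over $\Om$. The interior terms are bounded by $C\int_\Om(|\nabla N||G|^2+|G||\nabla K|)=o(M)$, since $\nabla K=o_4$. The boundary terms give
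\[
\int_\Ga\big(G_{nn}^2-|G_{n\tau}|^2\big)=o(M),\qquad\int_\Ga\big(2|Gn|^2-|G|^2\big)=o(M).
\]
Hence
\begin{equation}\label{c2}
\int_\Ga|G|^2=4\int_\Ga|G_{n\tau}|^2+o(M).
\end{equation}

\emph{Step 3: the surface.} Since $\kappa=p$ on $\Ga$, we have $|\bn^2\kappa|\lesssim|G|+|\II||\nabla p|$. By \eqref{A4} and \eqref{table},
\begin{equation}\label{c3}
\int_\Ga|\bn^2\II|^2\lesssim\int_\Ga|G|^2+o(M).
\end{equation}

\emph{Step 4: the velocity.} Take a partition of unity by boundedly many cut-offs $\chi$ with bounded derivatives. We arrange that the support of each $\chi$ in $\overline\Om$ either lies in a chart and in $\{|N|=1\}$, or misses $\Ga$.

In the first case put $v=(\chi u)\circ\Phi$, with components taken in the frame of the chart, and let $\Delta'=\p_1^2+\p_2^2$. We have $|\nabla\Phi-I|+|N-e_3|\le C\delta$. The chain rule, \eqref{table}, \eqref{Phi} and \eqref{Z} give
\begin{align*}
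|\nabla^3(\chi u)|\circ\Phi&\le C|\nabla^3v|+o_{7/2},\\
|\nabla^2(\nabla\cdot v)|+|\nabla^2(\nabla\times v)|&\le C\delta|\nabla^3v|+C|\nabla^2\omega|\circ\Phi+o_{7/2},\\
\big|\nabla\big(\Delta'v_3+(\chi Z)\circ\Phi\big)\big|&\le C\delta|\nabla^3v|+o_{7/2}.
\end{align*}
Apply Lemma \ref{lem-hodge} with $V=\Delta'v_3+(\chi Z-\chi\dot p)\circ\Phi$, which equals $\Delta'v_3$ on $\{y_3=0\}$. By Lemma \ref{lem-p},
\[
\|\dot p\|_{H^1}^2\lesssim\|\nabla\dot p\|_2^2+\|\dot p\|_{L^2(\Ga)}^2\lesssim\|\ddot u\|_2^2+o(M).
\]
The terms containing $C\delta$ are absorbed. In the second case, Lemma \ref{lem-hodge} applies directly to $\chi u$ with $V=0$. Summing, we obtain
\begin{equation}\label{c4}
\|u\|_{H^3}^2\lesssim\|\omega\|_{H^2}^2+\|\ddot u\|_2^2+o(M).
\end{equation}

Together, \eqref{c1}--\eqref{c4} give $M\le C(E_2+\|\omega\|_{H^2}^2+L)+o(M)$. By Young's inequality, $o(M)\le\frac12M+C'L$. Thus $M\lesssim E$ and $E\ge1$ for large $C_0$. The bound $E\lesssim M$ follows from \eqref{c1}.
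\end{proof}

\subsection{Control of the Vorticity and of $L$}
From $\dot\omega=\omega\cdot\nabla u$ we obtain
\[
\sum_{j\le2}|D_t\nabla^j\omega|\lesssim\La\sum_{j=1}^3|\nabla^ju|+|\nabla^2u|^2 .
\]
By \eqref{GN}, it follows that $\ddt\|\omega\|_{H^2}^2\lesssim\La M$.

The segment from $x\in\Om$ to a nearest point $\bar x\in\Ga$ lies in $\overline\Om$, and $\Ga$ moves with the fluid. Hence $|\dot d|\le|u(x)-u(\bar x)|\le\La d$ almost everywhere. Also $|D_t\nabla u|\lesssim\La|\nabla u|+|G|$. In the derivative of $\int_\Ga|\II|^6$ we use \eqref{A2}, and integrate by parts in the term $|\II|^4\II_{ij}\TP_i\dot n_j$. The result is
\[
\frac{dL}{dt}\lesssim\La L+\La\int_\Om\Big(|d^{1/2}\nabla u|^5\,d|G|+|\nabla u|^{8/3}|G|\Big)+\La\int_\Ga|\II|^4|\bn\II| .
\]
The weights in the three integrands are $5+2$, $4+3$ and $4+2$. Therefore
\begin{equation}\label{low}
\ddt\big(\|\omega\|_{H^2}^2+C_0L\big)\lesssim\La M .
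\end{equation}

\subsection{Control of $I_1$}
Since $\nabla\cdot u=0$, we have $J_2[u,\ddot u]=-\nabla\cdot(\ddot u\cdot\nabla u)$. The field $\ddot u\cdot\nabla u$ is tangent to $\Sigma$, and $\dot p=Z$ on $\Ga$. Hence
\[
I_1=\int_\Om\nabla\dot p\cdot(\ddot u\cdot\nabla u)-\int_\Ga\ddot u\cdot W,\qquad W_i=Z\,N_j\,\p_iu_j .
\]
The first integral is $O(\La M)$. In the second, write
\[
\ddot u\cdot W=(\ddot u\cdot n)(N\cdot W)+(n\times\ddot u)\cdot(N\times W)
\]
and apply the divergence theorem to each term. This gives
\[
\Big|\int_\Ga\ddot u\cdot W\Big|\lesssim\int_\Om|\ddot u|\big(|\nabla W|+|\nabla N||W|\big)+\int_\Om\big(|\nabla\cdot\ddot u|+|\nabla\times\ddot u|\big)|W| .
\]
By \eqref{ddu} and \eqref{g}, $|\nabla\cdot\ddot u|+|\nabla\times\ddot u|\lesssim|\nabla u|\,\Theta=O_{9/2}$. Also $|W|\lesssim\La|Z|$, with $Z=o_{5/2}$, and
\[
|\nabla W|+|\nabla N||W|\lesssim|\nabla^2u|^2+\La\big(|\nabla Z|+|\nabla N||Z|+|\nabla N||\nabla^2u|\big).
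\]
By \eqref{GN}, the $L^2$ norm of the right side is $O(\La M^{1/2})$. Thus
\begin{equation}\label{I1}
|I_1|\lesssim\La M .
\end{equation}

\subsection{Control of $I_2$}\label{sec-I2}
Put $F=J_2[\dot u,\dot u]$, a quadratic form in $G$. Then $F=O_6$, $dF=O_5$ and $|\nabla F|\lesssim|G||\nabla G|$. Let $f$ be the harmonic vector field with $f=\dot n$ on $\Ga$ and $\p_3f=0$ on $\Sigma$. Since $|\dot n|\le|\bn u|$, the maximum principle gives
\begin{equation}\label{f}
|f|+d\,|\nabla f|\lesssim\La .
\end{equation}

\emph{Step 1: reduction to a bilinear expression.} Solve $-\Delta q=F$ with $q=0$ on $\Ga$ and $\p_3q=0$ on $\Sigma$. Lemma \ref{lem-ell} and (W3) give
\[
q/d,\ \nabla q=O_5,\quad\nabla^2q=O_6\quad\text{in }\Om,\qquad\nabla q=O_5\quad\text{on }\Ga .
\]
By Green's formula and \eqref{ddu},
\[
I_2=\int_\Om\big(q\,g+\p_iu_k\,\p_kp\,\p_iq\big)-\int_\Ga\dot\kappa\,\p_nq .
\]
The interior integrand is bounded by $C\La(|q/d|\,d\,\Theta+|\nabla p||\nabla q|)$, so its integral is $O(\La M)$.

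On $\Ga$ we have $\dot\kappa=\TP_jf_j+O(\La|\II|)$ by \eqref{A2}, and $f$ is tangent to $\Ga$. Moreover $[\TT_j,N\cdot\nabla]q=O(|\nabla N||\nabla q|)=O_6$ on $\Ga$. Hence
\[
-\int_\Ga\dot\kappa\,\p_nq=\int_\Ga f_j\,\p_n(\TT_jq)+O(\La M)=\int_\Om f_j\,\Delta(\TT_jq)+O(\La M).
\]
The last step is Green's formula: $f_j$ is harmonic, and $\TT_jq$ vanishes on $\Ga$ and near $\Sigma$. Now $\Delta\TT_jq=-\TT_jF+O_1O_6+O_2O_5$. The field $\TT_j$ is tangent to $\Ga$ and its divergence is $O_1$. One more integration by parts gives
\begin{equation}\label{red}
I_2=\int_\Om F\,\TT_jf_j+O(\La M).
\end{equation}

\emph{Step 2: two square function bounds.} For any function $U$, Green's formula reads
\[
\int_\Om\rho\,\Delta U=\int_\Ga|\nabla\rho|\,U+\int_\Om U\Delta\rho .
\]
We have $\Delta G=-\nabla^2K=O_5$ and $\rho\,G=O_2$, so $\int_\Om\rho|G||\Delta G|\lesssim M$. Taking $U=|G|^2$, we get
\begin{equation}\label{sq1}
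\int_\Om\rho\,|\nabla G|^2\lesssim M .
\end{equation}
Next take $U=|f|^2|G|^2$. Since $f$ is harmonic,
\[
\Delta U\ge|\nabla f|^2|G|^2-C\La^2\big(|\nabla G|^2+|G||\Delta G|\big).
\]
With \eqref{sq1}, this gives
\begin{equation}\label{sq2}
\int_\Om\rho\,|\nabla f|^2|G|^2\lesssim\La^2M .
\end{equation}

\emph{Step 3: conclusion.} On the support of $N$, let $Y=|\nabla\rho|^{-2}\nabla\rho\cdot\nabla$. Then $Y\rho=1$. The divergences of $Y$ and $\TT_j$, and the coefficients of $[Y,\TT_j]$, are $O_1$. By \eqref{f}, any term $\int_\Om\rho\,O_1|F||\nabla f|$ is $O(\La M)$. Insert the factor $Y\rho$ and integrate by parts in $Y$. Then commute $Y$ with $\TT_j$ and integrate by parts in $\TT_j$, using $\TT_j\rho=0$:
\begin{align*}
\int_\Om F\,\TT_jf_j&=-\int_\Om\rho\,(YF)\,\TT_jf_j-\int_\Om\rho\,F\,\TT_jYf_j+O(\La M)\\
&=-\int_\Om\rho\,(YF)\,\TT_jf_j+\int_\Om\rho\,(\TT_jF)\,Yf_j+O(\La M).
\end{align*}
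Both integrals are bounded by $C\int_\Om\rho|\nabla f||G||\nabla G|$. This is $O(\La M)$ by \eqref{sq1} and \eqref{sq2}. In view of \eqref{red},
\begin{equation}\label{I2}
|I_2|\lesssim\La M .
\end{equation}

Theorem \ref{thm-energy} follows from Lemma \ref{lem-coer}, \eqref{identity}, \eqref{I0}, \eqref{low}, \eqref{I1} and \eqref{I2}.\qed

\subsection{Passage to the Vorticity}
\begin{lemma}\label{lem-log}
Under \eqref{H}, $\ \La\lesssim1+\|\bn u\|_{L^\infty(\Ga)}+\|\omega\|_\infty\log(e+E)$.
\end{lemma}
\begin{proof}
On $\Ga$, the tangential derivatives, the divergence and the curl determine $\nabla u$. Thus $|\nabla u|\lesssim|\bn u|+|\omega|$ there.

Extend $\omega$ across $\Ga$ by Stein's operator and cut it off outside a bounded set. In setting (L), reflect the result across $\Sigma$ in the same way as the vorticity. The extension $\tilde\omega$ satisfies
\[
\|\tilde\omega\|_{L^\infty}\lesssim\|\omega\|_\infty,\qquad\|\p_i\tilde\omega\|_{L^6}\lesssim\|u\|_{H^3}\quad(i=1,2).
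\]
Let $\Delta^{-1}$ be convolution with the fundamental solution of $\R^3$ or of $\T^2\times\R$. Split its kernel at radius $\epsilon$ and put $\p_i$ on $\tilde\omega$ in the inner part. On $\Om^\sharp$ we find
\[
|\p_i\nabla\Delta^{-1}\tilde\omega|\lesssim\|\omega\|_\infty(1+|\log\epsilon|)+\epsilon^{1/2}\|u\|_{H^3},\qquad i=1,2 .
\]
The equation gives the same bound for $\p_3^2\Delta^{-1}\tilde\omega$. Take $\epsilon=1/(e+E)$. The field $u+\nabla\times\Delta^{-1}\tilde\omega$ is harmonic in $\Om^\sharp$. The maximum principle for its gradient proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that (a), (b) and (c) all fail. Then $\mu\ge\mu_0>0$ on $[0,T^*)$. Let $X_t:\Ga_0\to\Ga_t$ be the flow map. Since $\int_0^{T^*}\|\bn u\|_{L^\infty(\Ga_t)}dt<\infty$, the maps $X_t$ are uniformly bi-Lipschitz for the intrinsic distances. Since $|\dot n|\le|\bn u|$, the functions $n\circ X_t$ converge uniformly as $t\nearrow T^*$. They are therefore equicontinuous. Together with $\mu\ge\mu_0$, this gives \eqref{H}.

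Theorem \ref{thm-energy} and Lemma \ref{lem-log} now yield
\[
\ddt\log(e+E)\lesssim\big(1+\|\bn u\|_{L^\infty(\Ga_t)}+\|\omega\|_\infty\big)\log(e+E).
\]
By Gr\"onwall's inequality $E$ is bounded, which contradicts \eqref{break}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec-thm2}
Suppose that (a$'$), (b) and (c$'$) all fail. Then \eqref{H} holds, and
\[
\beta(t):=1+\|\omega\|_\infty+\|\kappa\|_{C^{1/2}(\Ga_t)}\in L^1(0,T^*).
\]
We must bound $E$. In this section constants may also depend on $T^*$ and $\int_0^{T^*}\beta$. We replace $\Om$ by $\Om^\sharp$, lifted periodically to $\R^3$ in setting (L), and $\Ga$ by its boundary. The quantities $E$ and $\La$ keep their meaning.

In a chart, $\Delta\eta=-\kappa+A(\nabla\eta):\nabla^2\eta$ with $A$ smooth and $A(\xi)=O(|\xi|^2)$. The product estimate gives $\|A(\nabla\eta):\nabla^2\eta\|_{C^{1/2}}\le C\delta\|\eta\|_{C^{5/2}}$, in scale-invariant norms on each disc. This term is absorbed in the interior Schauder estimate for $\Delta$ \cite[Chapter 4]{GT}. Interpolating with $|\nabla\eta|\le\delta$, we obtain on $\{|x'|<2r_*\}$
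\begin{equation}\label{schauder}
\|\eta\|_{C^{5/2}}\lesssim\beta,\qquad\|\nabla^2\eta\|_{L^\infty}\lesssim\beta^{2/3}.
\end{equation}

\subsection{The Strain at a Given Scale}
Let $\mathcal W$ be the set of fields $w\in C_c^\infty(B(0,1);\R^3)$ that satisfy $\|w\|_{C^2}\le1$ and are orthogonal to all polynomials of degree at most $2$. Fix $r_1\gtrsim1$ much smaller than $r_*$. For $0<r\le r_1$ define
\begin{gather*}
S_r(t)=\sup\Big\{\frac1r\Big|\int u(t,y+rz)\cdot w(z)\,dz\Big|:\ w\in\mathcal W,\ y\in\Om_t,\ d(y)\ge4r\Big\},\\
\theta_r=r^{-5/4}+\int_0^{r_1}\min\Big\{\Big(\frac\lambda r\Big)^{7/4},\Big(\frac\lambda r\Big)^{5/4}\Big\}S_\lambda^2\,\frac{d\lambda}\lambda,\qquad\Xi_r=\theta_r+r^{-3/2}\beta .
\end{gather*}
Clearly $S_r\lesssim\La$. Conservation of energy gives $S_r\lesssim r^{-5/2}$. Put $\Upsilon(\xi)=\xi^{1/4}+\xi^{3/4}$.

\begin{lemma}\label{lem-rec}
For $x,\tilde x\in\overline\Om$ and $0<r\le r_1$,
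\begin{equation}\label{osc}
|u(x)-u(\tilde x)|^2\lesssim r^2\theta_r\,\Upsilon\big(|x-\tilde x|/r\big).
\end{equation}
For $0<\ell\le r_1$,
\begin{equation}\label{rec}
\|\nabla u\|_{L^\infty(\Ga)}\lesssim1+(\ell E)^{1/2}+\int_\ell^{r_1}S_\lambda\,\frac{d\lambda}\lambda .
\end{equation}
\end{lemma}
\begin{proof}
Near $\Ga$ we use the coordinates of a chart, and elsewhere any coordinates. Choose $\varphi\in C_c^\infty(B(-8e_3,1))$ with integral $1$ and with vanishing moments of degrees $1$ and $2$. Put $u_\lambda(x)=\int u(x+\lambda z)\varphi(z)\,dz$. Then
\[
\lambda\,\p_\lambda u_\lambda(x)=-\int u(x+\lambda z)\,\nabla\cdot(z\varphi)\,dz ,
\]
and $\nabla\cdot(z\varphi)$ is orthogonal to all polynomials of degree at most $2$. Hence, at all points within distance $\lambda$ of $\overline\Om$,
\[
|\p_\lambda u_\lambda|+\lambda|\p_\lambda\nabla u_\lambda|\lesssim S_\lambda .
\]
Also $|\nabla u_{r_1}|\lesssim1$, so $|\nabla u_\ell|\lesssim1+\int_\ell^{r_1}S_\lambda\,d\lambda/\lambda$. On $\Ga$, the embedding $H^3\subset C^{3/2}$ gives $|\nabla u-\nabla u_\ell|\lesssim(\ell E)^{1/2}$. This proves \eqref{rec}.

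If $\ell=|x-\tilde x|\le r_1$, comparison with $u_\ell$ gives
\[
|u(x)-u(\tilde x)|\lesssim\ell+\int_0^{r_1}\min\{\lambda,\ell\}\,S_\lambda\,\frac{d\lambda}\lambda .
\]
The Cauchy--Schwarz inequality yields \eqref{osc}. Any two points are joined, modulo periods, by boundedly many steps of length at most $r_1$. This covers the case $\ell>r_1$.
\end{proof}

\subsection{The Pressure}
\begin{lemma}\label{lem-posc}
If $y\in\Om$ and $d(y)\ge3r$, then $\osc_{B(y,r)}p\lesssim r^2\,\Xi_r$.
\end{lemma}
\begin{proof}
Write $p=p_0+p_1$, where $p_1$ is the bounded harmonic extension of $\kappa$. The charts have small slope, so the usual exterior cone barrier gives $\|p_1\|_{C^{1/2}}\lesssim\beta$. Thus $p_1$ oscillates by $O(r^{1/2}\beta)$ on $B(y,r)$.

It remains to treat $p_0$, which solves $-\Delta p_0=K$ and vanishes on $\Ga$. Let $\varphi_\lambda\ge0$ be a radial mollifier supported in $B(0,\lambda)$. Let $\Psi_\lambda$ be the difference between $1/(4\pi|x|)$ and its convolution with $\varphi_\lambda$. It is nonnegative and supported in $B(0,\lambda)$. Moreover $\int\Psi_\lambda\simeq\lambda^2$ and $|\nabla^2\Psi_\lambda|\lesssim|x|^{-3}$. For $\lambda\le d(x)/2$ we have $(p_0-\varphi_\lambda*p_0)(x)=\Psi_\lambda*K(x)$. Write $K=\p_i\p_j\big((u_i-u_i(x))(u_j-u_j(x))\big)$ and integrate by parts twice. By \eqref{osc},
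\begin{equation}\label{defect}
|(p_0-\varphi_\lambda*p_0)(x)|\lesssim r^2\theta_r\,\Upsilon(\lambda/r),\qquad\lambda\le d(x)/2 .
\end{equation}

Let $\gamma\in\{\frac14,\frac34\}$. By Lemma \ref{lem-rho}, $-\Delta\rho_0^\gamma\gtrsim d^{\gamma-2}$ in the collar. Let $h_1$ solve $-\Delta h_1=1$ with zero boundary values. It is bounded, and comparison with $\rho_0^\gamma$ gives $0\le h_1\lesssim d^\gamma$. A positive combination $h_\gamma$ of $\zeta_0(\rho_0)\rho_0^\gamma$ and $h_1$ therefore satisfies
\[
0\le h_\gamma\lesssim d^\gamma,\qquad-\Delta h_\gamma\ge d^{\gamma-2}\quad\text{in }\Om .
\]
Consequently $(h_\gamma-\varphi_\lambda*h_\gamma)(x)\gtrsim d(x)^\gamma$ for $\lambda=d(x)/2$. By \eqref{defect}, for large $C$ the two functions
\[
\pm p_0-Cr^2\theta_r\big(r^{-1/4}h_{1/4}+r^{-3/4}h_{3/4}\big)
\]
are strictly smaller at each interior point than their averages there. They cannot have an interior maximum, and they vanish on $\Ga$. Hence
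\begin{equation}\label{p0}
|p_0|\lesssim r^2\theta_r\,\Upsilon(d/r).
\end{equation}

Finally, let $P(\lambda)=\sup_{B(y,\lambda)}|\nabla\varphi_\lambda*p_0|$. The identity
\[
\nabla\varphi_\lambda*p_0=\nabla\varphi_\lambda*(p_0-\varphi_{2\lambda}*p_0)+\varphi_\lambda*\nabla\varphi_{2\lambda}*p_0
\]
and \eqref{defect} show that $P(\lambda)\le P(2\lambda)+C\lambda^{-1}r^2\theta_r\Upsilon(\lambda/r)$ for $\lambda\le d(y)/6$. For $d(y)/6<\lambda\le d(y)/3$, \eqref{p0} gives $P(\lambda)\lesssim\lambda^{-1}r^2\theta_r\Upsilon(\lambda/r)$. Summing over $\lambda=2^jr$, we get $P(r)\lesssim r\theta_r$. Together with \eqref{defect} for $\lambda=r$, this proves the lemma.
\end{proof}

\subsection{Two Key Lemmas}
For $w\in\mathcal W$ put $f_w=\Delta^{-1}\nabla\cdot w$ and $a_w=-\Delta^{-1}\nabla\times w$ on $\R^3$. Then $w=\nabla f_w+\nabla\times a_w$. The vanishing moments give
\begin{equation}\label{decay}
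|\nabla^jf_w|+|\nabla^ja_w|\lesssim\lr z^{-5-j},\qquad j=0,1 .
\end{equation}

\begin{lemma}\label{lem-flat}
Let $y\in\R^3$ and $\Om'=r^{-1}(\Om-y)$, and suppose that $\dist(0,\p\Om')\ge\frac32$. Then
\[
\Big|\int_{\Om'}f_w\Big|\lesssim\min\{m(r),\,r^{3/2}\beta\}.
\]
\end{lemma}
\begin{proof}
In any orthonormal coordinates, the Fourier transform of $f_w$ in $z'$ is
\[
-\frac1{2|\xi|}\int e^{-i\xi\cdot\zeta'-|\xi||z_3-\zeta_3|}\,\nabla\cdot w(\zeta)\,d\zeta .
\]
For $|z_3|>1$ this is $O(|\xi|^3)$, because $\nabla\cdot w$ is orthogonal to all polynomials of degree at most $3$. So on every plane that misses the closed unit ball, $f_w$ is orthogonal to all polynomials of degree at most $2$. Similarly $\int_{\R^3}f_w=0$. It follows that $f_w$ has integral zero over every half-space bounded by such a plane.

By \eqref{decay}, the region $\{|z|\gtrsim1/r\}$ contributes $O(r^2)$, which is acceptable. This settles the case $\dist(0,\p\Om')\ge r_*/r$. Otherwise, move the origin to a nearest point of $\p\Om'$ and use the chart there. With $\eta_r(z')=r^{-1}\eta(rz')$, comparison with the tangent half-space gives
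\[
\int_{\Om'}f_w=\int_{|z'|<r_*/r}\int_0^{\eta_r(z')}f_w\,dz_3\,dz'+O(r^2).
\]
In this integral $|f_w|\lesssim\lr{z'}^{-5}$ and $|\nabla f_w|\lesssim\lr{z'}^{-6}$. Since $|\eta_r|\lesssim m(r)\lr{z'}^2$, it is $O(m(r))$.

For the other bound, let $Q$ be the quadratic Taylor polynomial of $\eta_r$ at $0$. By \eqref{schauder} and $|\eta_r|\le|z'|$,
\[
|\eta_r-Q|\lesssim r^{3/2}\beta|z'|^{5/2},\qquad|Q|+|\eta_r|\lesssim r\beta^{2/3}|z'|^2,\qquad|\eta_r|^2\lesssim r^{3/2}\beta|z'|^{7/2}.
\]
The inner integral therefore equals $f_w(z',0)Q(z')+O\big(r^{3/2}\beta\lr{z'}^{-5/2}\big)$. The integral of $f_w(z',0)Q(z')$ over $\R^2$ is zero, and its tail $|z'|>r_*/r$ is $O(r^2\beta^{2/3})$.
\end{proof}

\begin{lemma}\label{lem-key}
There is $c_0\gtrsim1$ with the following property. Let $J\subset[0,T^*)$ be a compact interval of length $\tau$ with $\tau\int_J\Xi_r\le c_0$. Then
\begin{equation}\label{key1}
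\tau\sup_JS_r\lesssim m(r)+\int_J\|\omega\|_\infty+\tau\int_J\Xi_r .
\end{equation}
If in addition $\tau=r^{3/2}$, then
\begin{equation}\label{key2}
\sup_JS_r\lesssim\int_J\Xi_r .
\end{equation}
\end{lemma}
\begin{proof}
Fix $t\in J$, $w\in\mathcal W$ and $y\in\Om_t$ with $d(y)\ge4r$. Let $y(s)$ be the particle path with $y(t)=y$, and put
\[
\Om'_s=r^{-1}(\Om_s-y(s)),\qquad\Ga'_s=\p\Om'_s,\qquad v(s,z)=r^{-1}\big(u(s,y(s)+rz)-u(s,y(s))\big).
\]
The domain $\Om'_s$ moves with velocity $v$, and $\nabla_z\times v=\omega$. By \eqref{osc}, $|v|\lesssim\theta_r^{1/2}\lr z$. Set
\[
\varkappa=\int_J\theta_r^{1/2},\qquad\text{so that}\qquad\varkappa^2\le\tau\int_J\Xi_r\le c_0 .
\]
During $J$, a particle at $z$ moves by at most $C\varkappa\lr z$. For small $c_0$ it follows that $B(0,3)\subset\Om'_s$ for all $s\in J$. We must estimate $\mathcal I(t)$, where $\mathcal I(s)=\int v(s,z)\cdot w(z)\,dz$.

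\emph{Step 1: $\mathcal I$ varies slowly.} We have $\p_sv+v\cdot\nabla v+r^{-2}\nabla_zp=-r^{-1}y''(s)$. Since $\int w=0$, Lemma \ref{lem-posc} gives
\begin{equation}\label{persist}
|\mathcal I'(s)|=\Big|\int v_iv_j\,\p_jw_i+r^{-2}\int p\,\nabla\cdot w\Big|\lesssim\Xi_r(s).
\end{equation}

\emph{Step 2: the surface stays near a fixed plane.} Let $\phi(s)=\min\{m(r),(r^{3/2}\beta(s))^{1/2}\}$, and note that $\phi\ge r$. By \eqref{H}, \eqref{schauder} and the concavity of $m$,
\begin{equation}\label{flat0}
|n(z)-n(\tilde z)|\lesssim\phi(s)\lr{z-\tilde z},\qquad|(z-\tilde z)\cdot n(\tilde z)|\lesssim\phi(s)\lr{z-\tilde z}^2\qquad(z,\tilde z\in\Ga'_s).
\end{equation}
These bounds are trivial when $|z-\tilde z|\gtrsim1/r$. Let $s_*\in J$ minimize $\phi$. Put $e_*=\phi(s_*)+\varkappa$ and $e(s)=\phi(s)+\varkappa\ge e_*$. Rotate the coordinates so that $he_3$, with $h\ge3$, is a point of $\Ga'_{s_*}$ nearest to the origin. We claim that
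\begin{equation}\label{flat}
|z_3-h|\lesssim e_*\lr z^2,\qquad|n(z)\times e_3|\lesssim e(s)\lr z\qquad(z\in\Ga'_s,\ s\in J).
\end{equation}
The first bound holds at time $s_*$ by \eqref{flat0}, and it persists because particles move by $O(\varkappa\lr z)$. For the second we may assume that $e(s)\lr z$ is small, so that $\lr z\ll1/r$. For each unit tangent vector $\xi$ at $z$, \eqref{flat0} provides a point $z+\lr z\xi+O(\phi(s)\lr z^2)$ of $\Ga'_s$. Applying the first bound to this point and to $z$, we get $|\xi\cdot e_3|\lesssim e(s)\lr z$. This proves \eqref{flat}.

\emph{Step 3: $\mathcal I$ is nearly a time derivative.} Fix a small constant $c\gtrsim1$. If $e_*h>c$, put $\bar w=0$. If $e_*h\le c$, let $\bar w$ be the mirror image of the vector field $w$ across the plane $\{z_3=h\}$. In the latter case $hr\le c$, so at time $s_*$ the ball $B(2he_3,h/2)$ lies in the chart at $he_3$, outside the fluid. By \eqref{flat}, $\Ga'_s$ never enters this ball. Hence $\bar w=0$ in $\Om'_s$ and $|z-2he_3|\gtrsim\lr z$ there.

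Let $f=f_w+f_{\bar w}$ and $a=a_w+a_{\bar w}$. In both cases $w=\nabla f+\nabla\times a$ in $\Om'_s$, and $f,a$ satisfy \eqref{decay} there. Moreover
\begin{equation}\label{na}
|n\times a|\lesssim e(s)\lr z^{-4}\qquad\text{on }\Ga'_s .
\end{equation}
Indeed, this follows from \eqref{decay} wherever $e(s)\lr z\gtrsim1$, and so on all of $\Ga'_s$ if $e_*h>c$. If $e_*h\le c$, then by symmetry $e_3\times a=0$ on $\{z_3=h\}$. At points where $e(s)\lr z$ is small, \eqref{flat} and \eqref{decay} give $|e_3\times a|\lesssim|z_3-h|\lr z^{-6}$, and \eqref{na} follows.

Integration by parts yields
\[
\mathcal I(s)=\int_{\Om'_s}v\cdot\nabla f+\int_{\Om'_s}\omega\cdot a+\int_{\Ga'_s}v\cdot(n\times a).
\]
The area of $\Ga'_s\cap B(0,R)$ is $O(R^2)$, so $\int_{\Ga'_s}\lr z^{-3}\lesssim1$. Therefore
\begin{equation}\label{kin}
\mathcal I(s)=\frac d{ds}\int_{\Om'_s}f+O\big(\|\omega\|_\infty+e(s)\,\theta_r^{1/2}\big).
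\end{equation}

\emph{Step 4: conclusion.} Choose $s_1$ in the first third of $J$ and $s_2$ in the last third, with $\beta(s_i)\le3\tau^{-1}\int_J\beta$. Integrate \eqref{kin} over $[s_1,s_2]$. Apply Lemma \ref{lem-flat} to $f_w$ and to $f_{\bar w}$ at both endpoints, and use \eqref{persist} to replace $\mathcal I(s)$ by $\mathcal I(t)$. Since $\varkappa^2\le\tau\int_J\Xi_r$, we obtain
\[
\tau|\mathcal I(t)|\lesssim\min\Big\{m(r),\ \frac{r^{3/2}}\tau\int_J\beta\Big\}+\int_J\|\omega\|_\infty+\int_J\phi\,\theta_r^{1/2}+\tau\int_J\Xi_r .
\]
We have $\int_J\phi\,\theta_r^{1/2}\le m(r)\varkappa\lesssim m(r)$, which gives \eqref{key1}. If $\tau=r^{3/2}$, then $\|\omega\|_\infty\le\beta\le\tau\,\Xi_r$ and $\phi\,\theta_r^{1/2}\le\beta+r^{3/2}\theta_r=\tau\,\Xi_r$. This gives \eqref{key2}.
\end{proof}

\subsection{Completion of the Proof}
\emph{Step 1: a bound in $L^2_t$.} For $T\in[T^*/2,T^*)$ put
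\[
W_r(T)=r^{3/2}\int_0^TS_r^2\,dt,\qquad W(T)=\sup_{0<r\le r_1}W_r(T).
\]
Since $S_r\lesssim\La$, $W(T)$ is finite. By the definition of $\theta_r$,
\begin{equation}\label{env}
r^{3/2}\int_0^T\theta_r\,dt=r^{1/4}T+\int_0^{r_1}\min\Big\{\frac\lambda r,\frac r\lambda\Big\}^{1/4}W_\lambda(T)\,\frac{d\lambda}\lambda .
\end{equation}
In particular $r^{3/2}\int_0^T\Xi_r\lesssim1+W(T)$.

Let $0<\epsilon\le c_0$, and call an interval $J$ \emph{admissible} if $|J|\int_J\Xi_r=\epsilon$. Since $\Xi_r\ge r^{-3/2}$, such an interval has $|J|^2\le\epsilon r^{3/2}$. Hence there is $r_\epsilon>0$, independent of $T$, such that for $r\le r_\epsilon$ we have $m(r)\le\epsilon$, and every admissible $J$ satisfies $|J|<T^*/2$ and $\int_J\|\omega\|_\infty\le\epsilon$. For such $r$ and $J$, \eqref{key1} gives $S_r\lesssim\epsilon/|J|$ on $J$. Thus
\[
\int_JS_r^2\lesssim\frac{\epsilon^2}{|J|}=\epsilon\int_J\Xi_r .
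\]
Cover $[0,T]$ by consecutive admissible intervals starting from $0$, together with one admissible interval ending at $T$. The overlap is at most two, so
\begin{equation}\label{W}
W_r(T)\le C\epsilon\,\big(1+W(T)\big),\qquad r\le r_\epsilon,
\end{equation}
with $C$ independent of $\epsilon$ and $T$. For $r\ge r_\epsilon$ we have $W_r(T)\lesssim r_\epsilon^{-7/2}$, since $S_r\lesssim r^{-5/2}$. Fixing one small $\epsilon$, we conclude that $W(T)$ is bounded uniformly in $T$. Now let $T\nearrow T^*$ in \eqref{W}. Since $\epsilon$ is arbitrary, $W_r(T^*)\to0$ as $r\to0$. By \eqref{env} and dominated convergence,
\begin{equation}\label{vanish}
\lim_{r\to0}\ r^{3/2}\int_0^{T^*}\theta_r\,dt=0 .
\end{equation}

\emph{Step 2: a bound in $L^1_t$.} By \eqref{vanish} and $\beta\in L^1$, for small $r$ every interval of length $r^{3/2}$ satisfies the hypothesis of Lemma \ref{lem-key}. Apply \eqref{key2} on $[t-r^{3/2},t]$ and integrate in $t$. For $t_0\ge T^*/2$ we get
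\[
\int_{t_0}^{T^*}S_r\,dt\lesssim\int_{t_0-r^{3/2}}^{T^*}\beta\,dt+r^{3/2}\int_0^{T^*}\theta_r\,dt .
\]
Given $\epsilon>0$, we can therefore choose $t_0<T^*$ and $r_2\in(0,r_1]$ such that
\begin{equation}\label{L1}
\int_{t_0}^{T^*}\|\omega\|_\infty\,dt\le\epsilon,\qquad\int_{t_0}^{T^*}S_r\,dt\le\epsilon\quad\text{for all }r\le r_2 .
\end{equation}

\emph{Step 3: the energy.} For $T\in(t_0,T^*)$ let $E_*=e+\sup_{[t_0,T]}E$. Use \eqref{rec} with $\ell=r_2/E_*$. Bound the scales above $r_2$ by $S_r\lesssim r^{-5/2}$, and the others by \eqref{L1}. With Lemma \ref{lem-log}, this gives
\[
\int_{t_0}^T\La\,dt\le C_\epsilon+C\epsilon\log E_*,
\]
where $C$ is independent of $\epsilon$, and neither constant depends on $T$. Theorem \ref{thm-energy} then yields
\[
\log E_*\le C'_\epsilon+\log(e+E(t_0))+C'\epsilon\log E_* .
\]
Choose $\epsilon$ with $C'\epsilon\le\frac12$. Then $E_*$ is bounded independently of $T$, which contradicts \eqref{break}. This proves Theorem \ref{thm2}.\qed

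\section{Remarks on the Sharpness of Theorems \ref{thm1} and \ref{thm2}}\label{sec-sharp}
The following example is Rayleigh's collapsing cavity \cite{Ra}, in a bounded domain and with surface tension. A collapse onto a circle, with the same rate for $\nabla u$, is constructed by Luo--Yang \cite{LY2}.

\begin{proposition}\label{prop}
There is a smooth irrotational solution in setting \textup{(D)} that breaks down at a time $T^*<\infty$ and satisfies
\[
\inf_{t<T^*}\mu(t)>0,\qquad\|\bn u\|_{L^\infty(\Ga_t)}\simeq\|\nabla u\|_\infty\simeq(T^*-t)^{-1},\qquad\|\kappa\|_{C^{1/2}}\simeq(T^*-t)^{-2/5}.
\]
\end{proposition}
\begin{proof}
Let $\Om_t=\{R(t)<|x|<R_+(t)\}$ with $R_+^3=R^3+1$, and let $u=R^2R'\,x/|x|^3$. Define $p$ by Bernoulli's law. The conditions $p=-2/R$ and $p=2/R_+$ on the two spheres reduce to a second-order equation for $R$, which is regular for $R>0$. Its first integral is the energy
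\[
2\pi R^3(R')^2\Big(1-\frac R{R_+}\Big)+4\pi\big(R^2+R_+^2\big).
\]
Take $R'(0)<0$. The second term decreases as $R$ decreases. So $R'$ stays negative and $R^3(R')^2\simeq1$. Hence $R$ reaches $0$ at a finite time $T^*$, with $R\simeq(T^*-t)^{2/5}$. The two gradient norms are comparable to $|R'|/R$. The curvature is constant on each sphere, and the spheres stay a fixed distance apart. This gives the remaining claims.
\end{proof}

Thus alternative (a) cannot be removed from Theorem \ref{thm1}. Nor can $L^1_t$ be replaced there by weak $L^1_t$, or by $L^\nu_t$ with $\nu<1$. In the same example $\kappa\in L^1_tC^{1/2}$, so the loss of equicontinuity cannot be removed from Theorem \ref{thm2}.

Two points are not settled here. First, the exponent $\frac12$ in Theorem \ref{thm2} is the one given by scaling, but we have no example showing that it cannot be lowered when the normals are equicontinuous. Craig and Wayne \cite{CW} asked for a description of breakdown by the divergence of the curvature or by a related geometric statement. Theorem \ref{thm2} is such a statement, but we do not know whether bounded curvature alone suffices. Second, our computations use the regularity $s>\frac92$ of \cite{LZ}, although the bounds involve only the $H^3\times H^4$ level. We have not carried out the approximation argument for solutions that have only this lower regularity.

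\appendix
\section{Calculus on the Moving Surface}
The following identities are standard; see, e.g., \cite{SZ1}. The normal and the tangential derivatives evolve by
\begin{equation}\label{A1}
\dot n_j=-n_k\TP_ju_k,\qquad[D_t,\TP_i]=-\big(\TP_iu_k+n_i\dot n_k\big)\TP_k .
\end{equation}
Applying \eqref{A1} to $\II_{ij}=\TP_in_j$ gives
\begin{equation}\label{A2}
D_t\II_{ij}=\TP_i\dot n_j+O(|\bn u||\II|),\qquad\dot\kappa=\TP_j\dot n_j-\II_{jk}\TP_ju_k=-n\cdot\overline\Delta u-2\,\II_{jk}\TP_ju_k .
\end{equation}
At a fixed time,
\begin{equation}\label{A3}
\int_\Ga\TP_if=\int_\Ga\kappa\,n_if,\qquad[\TP_i,\TP_j]=\big(n_i\II_{jk}-n_j\II_{ik}\big)\TP_k .
\end{equation}
These lead to the formulas of Bochner and Simons, in the form
\begin{equation}\label{A4}
\int_\Ga|\bn^2f|^2\le\int_\Ga|\overline\Delta f|^2+C\int_\Ga|\II|^2|\bn f|^2,\qquad\overline\Delta\,\II=\bn^2\kappa+O\big(|\II||\bn\II|+|\II|^3\big).
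\end{equation}

\section{A Hodge-type Estimate in the Half-space}
\begin{lemma}\label{lem-hodge}
Let $v\in H^3$ and $V\in H^1$ have compact support in the half-space $\{y_3\le0\}$, with $V=(\p_1^2+\p_2^2)v_3$ on $\{y_3=0\}$. Then, with an absolute constant,
\[
\|\nabla^3v\|_{L^2}\le C\big(\|\nabla^2(\nabla\cdot v)\|_{L^2}+\|\nabla^2(\nabla\times v)\|_{L^2}+\|\nabla V\|_{L^2}\big).
\]
\end{lemma}
\begin{proof}
Let $w=\p_i\p_jv$ with $i,j\in\{1,2\}$. Integration by parts gives
\[
\|\nabla w\|_{L^2}^2\le\|\nabla\cdot w\|_{L^2}^2+\|\nabla\times w\|_{L^2}^2+C\|w\|_{\dot H^{1/2}(\R^2)}\|w_3\|_{\dot H^{1/2}(\R^2)}.
\]
By Plancherel's theorem, $\|w_3\|_{\dot H^{1/2}}\le\|V\|_{\dot H^{1/2}}$. The trace theorem and Young's inequality now bound $\|\nabla w\|_{L^2}$. Finally, $\p_3v$ is a linear combination of $\nabla\cdot v$, $\nabla\times v$, $\p_1v$ and $\p_2v$. Using this repeatedly bounds the remaining third derivatives.
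\end{proof}

\begin{thebibliography}{99}
\bibitem{BKM} J.~T. Beale, T. Kato, A. Majda. Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \emph{Comm. Math. Phys.} \textbf{94} (1984), 61--66.
\bibitem{CL} J.-Y. Chemin, N. Lerner. Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes. \emph{J. Differential Equations} \textbf{121} (1995), 314--328.
\bibitem{Co} P. Constantin. Local formulae for the hydrodynamic pressure and applications. \emph{Russian Math. Surveys} \textbf{69} (2014), 395--418.
\bibitem{CS} D. Coutand, S. Shkoller. Well-posedness of the free-surface incompressible Euler equations with or without surface tension. \emph{J. Amer. Math. Soc.} \textbf{20} (2007), 829--930.
\bibitem{CW} W. Craig, C.~E. Wayne. Mathematical aspects of surface water waves. \emph{Russian Math. Surveys} \textbf{62} (2007), 453--473.
\bibitem{Da} B.~E.~J. Dahlberg. Poisson semigroups and singular integrals. \emph{Proc. Amer. Math. Soc.} \textbf{97} (1986), 41--48.
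\bibitem{dPN} T. de Poyferr\'e, Q.-H. Nguyen. A paradifferential reduction for the gravity-capillary waves system at low regularity and applications. arXiv:1508.00326.
\bibitem{Fe} A.~B. Ferrari. On the blow-up of solutions of the 3-D Euler equations in a bounded domain. \emph{Comm. Math. Phys.} \textbf{155} (1993), 277--294.
\bibitem{GT} D. Gilbarg, N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{Gi} D. Ginsberg. On the breakdown of solutions to the incompressible Euler equations with free surface boundary. \emph{SIAM J. Math. Anal.} \textbf{53} (2021), 3366--3384.
\bibitem{HLY} C. Hao, T. Luo, S. Yang. Classification of finite-time blow-up mechanisms for the incompressible free-boundary Euler equations with surface tension. arXiv:2507.10032.
\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru, M.~A. Taylor. Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations. arXiv:2309.05625.
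\bibitem{JL} V. Julin, D.~A. La Manna. A priori estimates for the motion of charged liquid drop: a dynamic approach via free boundary Euler equations. \emph{J. Math. Fluid Mech.} \textbf{26} (2024), article 48.
\bibitem{LZ} C. Luo, K. Zhou. A generalized Beale--Kato--Majda breakdown criterion for the free-boundary problem in Euler equations with surface tension. arXiv:2302.08125.
\bibitem{LY1} T. Luo, S. Yang. Low-regularity a priori estimates, blow-up criterion, and self-intersection singularities for free-boundary ideal magnetohydrodynamics with surface tension. arXiv:2607.00891.
\bibitem{LY2} T. Luo, S. Yang. Cavity collapse and kinetic energy concentration in three-dimensional free-boundary Euler flow. arXiv:2610.23605.
\bibitem{Ra} Lord Rayleigh. On the pressure developed in a liquid during the collapse of a spherical cavity. \emph{Philos. Mag.} \textbf{34} (1917), 94--98.
\bibitem{Ry} V.~S. Rychkov. On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains. \emph{J. London Math. Soc.} \textbf{60} (1999), 237--257.
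\bibitem{SZ1} J. Shatah, C. Zeng. Geometry and a priori estimates for free boundary problems of the Euler equation. \emph{Comm. Pure Appl. Math.} \textbf{61} (2008), 698--744.
\bibitem{SZ2} J. Shatah, C. Zeng. Local well-posedness for fluid interface problems. \emph{Arch. Ration. Mech. Anal.} \textbf{199} (2011), 653--705.
\bibitem{St} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{WZZZ} C. Wang, Z. Zhang, W. Zhao, Y. Zheng. Local well-posedness and break-down criterion of the incompressible Euler equations with free boundary. \emph{Mem. Amer. Math. Soc.} \textbf{270} (2021), no. 1318.
\end{thebibliography}
\end{document}
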